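\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Wr}{Wr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks[2]
\title{Complete integrability of the $A_\pm$ equation\\ on the periodic phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study Alexeyev's $A_\pm$ equation with periodic boundary conditions, for both signs and all real values of its parameter $p$. The members of its formal symplectic pencil that can be inverted on periodic functions are determined. They yield an explicit compatible pair of genuine Poisson operators, defined outside a set of resonances which is described exactly and is empty for $A_+$ with $p\le0$. Every smooth positive solution is proved to be global, bounded in all Sobolev norms and uniformly separated from zero. For $A_+$, and for $A_-$ with $p>0$, global action--angle variables are constructed. Finally, zeros are allowed. For $p\ne0$ all smooth periodic solutions are global, except for $A_-$ with $p>0$, where an explicit sign-changing solution blows up in finite time.
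\end{abstract}

\section{Introduction}

The $A_\pm$ equation
\begin{equation}\label{A}
(v^3)_t-2(v^3)_{xxx}+3v_x(18v_{xx}v+v_x^2+3p+3sv^4)=0,\qquad s=\pm1,\quad p\in\R,
\end{equation}
was introduced by Alexeyev \cite{A18}, who later examined it with the Painlev\'e and three-soliton tests \cite{A23}. Away from the zeros of $v$ it is point-equivalent to a Calogero--Degasperis--Fokas (CDF) equation \cite{CD,Fok}.

In the paper \cite{Pr}, Prykarpatskyy established this equivalence, a Lax representation and an infinite family of conservation laws. His main theorem is a bi-Hamiltonian representation of the $A_+$ equation ($s=1$) in the formal variational calculus. Its operators contain $\D^{-1}$ and are not defined on periodic functions. Two problems were left open there: to realize this structure on the periodic phase space, zero Fourier mode included, and to analyse solutions passing through zero.

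In the present paper we treat both problems, for both signs $s$. We replace the formal pair by a genuine Poisson pair obtained from the same symplectic pencil, and show that the replacement is forced (Theorems~\ref{th:inv} and~\ref{th:biham}). We prove that positive solutions exist for all time and stay away from zero, for all $s$ and $p$ (Theorem~\ref{th:global}). The delicate case is $s=-1$, $p<0$, where the energy is indefinite and the Miura maps are complex. If $s=1$ or $p>0$, we linearize the flow globally (Theorem~\ref{th:aa}). For $p\neq0$ we determine exactly when a smooth solution with zeros can become singular (Theorem~\ref{th:zeros}). We know of no earlier treatment of the periodic Cauchy problem for this family.

Several of our tools are classical. Transport of Hamiltonian structures along Miura maps is developed in \cite{KW,Wil}, and brackets on the wave functions of Hill's equation are studied in \cite{MS}. The global geometry of the periodic Miura map is described in \cite{KT}, and the Birkhoff coordinates for KdV are taken from \cite{KP}. Our a priori estimate adapts the product expansions behind the trace formulas for Hill's equation \cite{Tr}. The construction of modified solutions from KdV wave functions follows the idea of \cite{GSS}, and blow-up caused by a complex pole reaching the real axis is known for the complex KdV equation \cite{Bir}.

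Section~\ref{s:ham} is devoted to the Poisson pair, Section~\ref{s:glob} to the dynamics on the positive branch, and Section~\ref{s:zero} to solutions with zeros. The last section lists what remains open.

\section{Conservation laws and bi-Hamiltonian structure}\label{s:ham}

Let $\T=\R/2\pi\Z$. Integrals without limits are taken over $\T$, and adjoints refer to the bilinear form $(f\mid g)=\int fg\,dx$. For $v>0$ put $w=\log v$, $\tau=2t$ and $F=se^{2w}+pe^{-2w}$. Then \eqref{A} is the dynamical system
\begin{equation}\label{w}
w_\tau=K[w]:=w_{xxx}-\tfrac12w_x^3-\tfrac32Fw_x
\end{equation}
on $M=C^\infty(\T,\R)$. The negative branch follows from the symmetry $v\mapsto-v$. Differentiation gives
\begin{equation}\label{flux}
\begin{aligned}
e^wK&=\D\big(e^w(w_{xx}-\tfrac12w_x^2)-\tfrac s2e^{3w}+\tfrac{3p}2e^{-w}\big),\\
e^{-w}K&=\D\big(e^{-w}(w_{xx}+\tfrac12w_x^2)-\tfrac{3s}2e^{w}+\tfrac p2e^{-3w}\big),
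\end{aligned}
\end{equation}
so $A=\int e^w\,dx$ and $B=\int e^{-w}\,dx$ are conserved. Fix $\alpha,\beta\in\mathbb C$ with $\alpha^2=s$, $\beta^2=p$, and set
\[
g_\pm=\alpha e^w\pm\beta e^{-w},\qquad y_\pm=w_x+g_\pm,\qquad m_\pm=\int g_\pm\,dx=\alpha A\pm\beta B.
\]
The substitution
\begin{equation}\label{Q}
q=Q[w]:=\tfrac12w_{xx}+\tfrac14w_x^2+\alpha e^ww_x+\tfrac14F
=\tfrac12(y_\pm)_x+\tfrac14y_\pm^2\mp\tfrac12\alpha\beta
\end{equation}
maps \eqref{w} to the KdV equation $q_\tau=q_{xxx}-6qq_x$ \cite[Theorem~3.1]{Pr}. In other words, the Fr\'echet derivative $Q'$ satisfies $Q'K=q_{xxx}-6qq_x$.

We recall the structure of KdV \cite{Mag,KP}. The operators $\D$ and $E=\D^3-4q\D-2q_x$ form a compatible Poisson pair. There are conserved functionals
\begin{equation}\label{h}
h_0=-\frac12\int q\,dx,\qquad
h_{n+1}=\frac{(-1)^n}2\int\big((\D^nq)^2+r_n(q,\dots,\D^{n-1}q)\big)dx\quad(n\ge0)
\end{equation}
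with $E\grad h_n=\D\grad h_{n+1}$. Here $r_0=0$, $r_1=2q^3$, and $r_n$ is a real polynomial, homogeneous of weight $2n+4$ when $\D^jq$ has weight $j+2$. These facts are algebraic identities, so they hold for complex $q$ too. Hence
\[
H_n[w]=4\Re h_n[Q[w]],\qquad n\ge0,
\]
are local conservation laws of \eqref{w}. In particular, $H_0=-\frac12\int(w_x^2+F)\,dx$.

\subsection{Periodic inversion of the formal operators}

In the variable $w$, and with the sign $s$ restored, the operators of \cite{Pr} are
\[
\vartheta^{-1}=\D-se^w\D^{-1}e^w-pe^{-w}\D^{-1}e^{-w},\qquad \eta=\D-w_x\D^{-1}w_x .
\]
If $c_x=w_x\varphi$, then $e^{\pm w}(\varphi_x-w_xc)=\D\big(e^{\pm w}(\varphi\mp c)\big)$. Therefore
\[
\eta^{-1}=\tfrac12(e^w\D^{-1}e^{-w}+e^{-w}\D^{-1}e^w)
\]
formally, and the pair is encoded in the symplectic pencil $S_\mu=\vartheta^{-1}-4\mu\eta^{-1}$, $\mu\in\mathbb C$.

To give this pencil a periodic meaning, call a triple $(\xi,a,b)$ of smooth complex periodic functions \emph{admissible} if $a_x=e^w\xi$ and $b_x=e^{-w}\xi$. Put
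\[
S_\mu(\xi,a,b)=\xi_x-(sa+2\mu b)e^w-(pb+2\mu a)e^{-w}.
\]
A \emph{periodic inverse} of $S_\mu$ is a linear operator $P$ on $C^\infty(\T,\mathbb C)$ such that $PS_\mu(\xi,a,b)=\xi$ for every admissible triple. Thus no rule for the integration constants is imposed.

For periodic $g$ with $m=\int g\,dx\notin2\pi i\Z$, the operator $\D+g$ is invertible on periodic functions:
\begin{equation}\label{green}
(\D+g)^{-1}\varphi(x)=\frac1{1-e^{-m}}\int_{x-2\pi}^x\exp\Big(-\int_{x'}^xg\Big)\varphi(x')\,dx'.
\end{equation}
So for $m_\pm\notin2\pi i\Z$ we may define the skew-adjoint operators
\begin{equation}\label{P}
P_\pm=\tfrac12\big[(\D+g_\pm)^{-1}+(\D-g_\pm)^{-1}\big]=(\D+g_\pm)^{-1}\D\,(\D-g_\pm)^{-1}.
\end{equation}
Explicitly,
\begin{equation}\label{kernel}
P_\pm\varphi(x)=\int_{x-2\pi}^x\frac{\sinh\big(\frac12m_\pm-\int_{x'}^xg_\pm\big)}{2\sinh\frac12m_\pm}\,\varphi(x')\,dx'.
\end{equation}

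\begin{theorem}\label{th:inv}
Let $w\in M$ be nonconstant. Then $S_\mu$ has a periodic inverse if and only if, for one choice of sign, $2\mu=\pm\alpha\beta$ and $m_\pm\notin2\pi i\Z$. In this case $P_\pm$ is its unique skew-adjoint periodic inverse.
\end{theorem}

\begin{proof}
Let $2\mu=\pm\alpha\beta$ and $g=g_\pm$. For an admissible triple put $c=\alpha a\pm\beta b$ and $\varphi=S_\mu(\xi,a,b)$. Then
\begin{equation}\label{xc}
c_x=g\xi,\qquad \xi_x-gc=\varphi,
\end{equation}
or equivalently $(\D-g)(\xi+c)=\varphi=(\D+g)(\xi-c)$. Conversely, a periodic solution of \eqref{xc} with $\int e^{-w}\xi\,dx=0$ comes from an admissible triple: take a primitive $b$ of $e^{-w}\xi$ and put $a=(c\mp\beta b)/\alpha$.

If $m_\pm\notin2\pi i\Z$, then \eqref{xc} has exactly one periodic solution for each $\varphi$, and $\xi=P_\pm\varphi$. So $P_\pm$ is a periodic inverse, and the range of $S_\mu$ has codimension at most one. A skew form that vanishes whenever one argument lies in a given hyperplane is zero. This proves uniqueness.

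In the remaining cases it suffices to find an admissible triple with $\xi\ne0$ and $S_\mu(\xi,a,b)=0$. Suppose first that $2\mu=\pm\alpha\beta$ and $m_\pm\in2\pi i\Z$, and let $G_x=g$. The functions $e^{G},e^{-G}$ are periodic. They are independent because $w$ is nonconstant, so that $g\not\equiv0$. Choose $\xi=C_1e^G+C_2e^{-G}\neq0$ with $\int e^{-w}\xi\,dx=0$, and $c=C_1e^G-C_2e^{-G}$. This solves \eqref{xc} with $\varphi=0$.

Finally, let $4\mu^2\ne sp$. The equations $S_\mu=0$, $a_x=e^w\xi$, $b_x=e^{-w}\xi$ form a traceless linear system that preserves the nondegenerate form $\xi^2-sa^2-pb^2-4\mu ab$. Its monodromy lies in $SO(3,\mathbb C)$ and so has the eigenvalue $1$. Thus there is a nonzero periodic solution. If $\xi\equiv0$, then $a,b$ are constant, and the independence of $e^w,e^{-w}$ gives $sa+2\mu b=pb+2\mu a=0$. Then $a=b=0$, a contradiction.
\end{proof}

In particular, for $p\neq0$ the operator $\vartheta$ does not exist in this sense at any nonconstant field. Neither does $\eta$, since $\eta^{-1}$ annihilates the triple $(w_x,e^w,-e^{-w})$. The two invertible members still determine the formal pair when $p\ne0$, because $S_{\pm\alpha\beta/2}=\vartheta^{-1}\mp2\alpha\beta\eta^{-1}$.

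\subsection{Construction of the Poisson pair}

Let $M_*=\{w\in M: m_+,m_-\notin2\pi i\Z\}$. Explicitly,
\[
M_*=\begin{cases}
M,& sp<0,\ \text{or}\ s=1,\ p=0,\\
\{A\ne\sqrt p\,B\},& s=1,\ p>0,\\
\{A+\sqrt{|p|}\,B\notin2\pi\Z,\ A-\sqrt{|p|}\,B\notin2\pi\Z\},& s=-1,\ p\le0.
\end{cases}
\]
This set is open and invariant under the flow. It is dense, as one sees by adding constants to $w$. On $M_*$ define
\begin{equation}\label{P12}
P_1=\frac{P_+-P_-}{4\alpha\beta},\qquad P_2=\frac{P_++P_-}2 .
\end{equation}
For $p=0$, $P_1$ is the limit as $\beta\to0$, which exists because \eqref{kernel} is analytic in $\beta$. A change of the sign of $\alpha$, or of $\beta$, interchanges $P_+$ and $P_-$ and so preserves $P_1$ and $P_2$. Complex conjugation acts by such sign changes. Hence $P_1$ and $P_2$ are real.

\begin{theorem}[Periodic bi-Hamiltonian representation]\label{th:biham}
Let $s=\pm1$ and $p\in\R$. On $M_*$ every linear combination of $P_1$ and $P_2$ is a Poisson operator, and
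\begin{equation}\label{biham}
K=P_2\grad H_1=P_1\grad H_2,\qquad P_2\grad H_n=P_1\grad H_{n+1}\quad(n\ge0).
\end{equation}
The functionals $H_n$ are in involution for both brackets. The pair has no continuous extension to any nonconstant point of $M\setminus M_*$.
\end{theorem}

\begin{proof}
By \eqref{Q},
\[
Q'=\tfrac12(\D+y_\pm)(\D+g_\mp),\qquad Q'^*=\tfrac12(\D-g_\mp)(\D-y_\pm).
\]
Since $\int y_\pm\,dx=m_\pm$, both operators are invertible on $M_*$. Using \eqref{P} and the identity
\[
(\D+y)\D(\D-y)=\D^3-(2y_x+y^2)\D-(y_{xx}+yy_x),
\]
we get $Q'P_\mp Q'^*=\frac14(E\mp2\alpha\beta\D)$. Consequently
\begin{equation}\label{push}
Q'P_1Q'^*=\tfrac14\D,\qquad Q'P_2Q'^*=\tfrac14E,
\end{equation}
the case $p=0$ following by continuity.

Consider the bracket $\{f,g\}=(\grad f\mid(c_1P_1+c_2P_2)\grad g)$ on smooth functionals with smooth gradients. The Hessians cancel in its Jacobi expression, which is therefore a trilinear form in the three gradients at the given point. It is enough to test it on the functionals $f_j=(\psi_j\mid Q[w])$ with fixed complex $\psi_j$, since their gradients $Q'^*\psi_j$ are arbitrary. By \eqref{push},
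\[
\{f_j,f_k\}=\tfrac14\big(\psi_j\mid(c_1\D+c_2E)\psi_k\big),
\]
which is affine in $q=Q[w]$. Applying \eqref{push} once more, we see that the Jacobi expression equals that of the KdV pencil at $q$. Hence it vanishes.

Next, \eqref{push} gives
\[
P_2\grad(4h_n\circ Q)=Q'^{-1}E\grad h_n=Q'^{-1}\D\grad h_{n+1}=P_1\grad(4h_{n+1}\circ Q).
\]
For $n=1$ this vector equals $Q'^{-1}(q_{xxx}-6qq_x)=K$. Taking real parts proves \eqref{biham}. The recursion and skew symmetry give $\{H_j,H_{k+1}\}_1=\{H_j,H_k\}_2=\{H_{j+1},H_k\}_1$. Repeated use of this yields $\{H_j,H_k\}_1=\{H_k,H_j\}_1=0$, and then $\{H_j,H_k\}_2=0$.

At a nonconstant point with $m_\pm\in2\pi i\Z$, the denominator in \eqref{kernel} vanishes and the numerator is not identically zero. So $P_\pm=P_2\pm2\alpha\beta P_1$ is unbounded near that point.
\end{proof}

\begin{remark}
For $s=1$, $p>0$, take $\alpha=1$, $\beta=\sqrt p$. Then $m_+>0$, so $P_+$ is defined on all of $M$. Since $P_1\grad H_0=0$, continuity shows that $P_+$ is Poisson and $K=P_+\grad(H_1-2\sqrt p\,H_0)$ on $M$. Thus the $A_+$ equation is Hamiltonian on the whole phase space for every $p$.
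\end{remark}

\section{Global dynamics on the positive branch}\label{s:glob}

\subsection{Spectral problem and a priori estimates}

We use a real form of the $2\times2$ zero-curvature representation of the CDF equation, for which no novelty is claimed. For $\lambda\ne0$ put
\[
X=\begin{pmatrix}0&\lambda\\ \frac s{4\lambda}&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&-\frac p{4\lambda}\\ -\lambda&0\end{pmatrix},\qquad
Z=[X,Y],\qquad \mu=-\lambda^2-\frac{sp}{16\lambda^2}.
\]
Then $X^2=s/4$, $Y^2=p/4$ and $XY+YX=\mu$, whence $[X,Z]=sY-2\mu X$ and $[Y,Z]=2\mu Y-pX$. With $\sigma=4\mu-\frac12(w_x^2+F)$, define
\[
U=e^wX+e^{-w}Y,\qquad V=(\sigma+w_{xx})e^wX+(\sigma-w_{xx})e^{-w}Y-2w_xZ .
\]
Collecting the coefficients of $X,Y,Z$, we find
\[
U_\tau-V_x+[U,V]=(w_\tau-K)(e^wX-e^{-w}Y).
\]

Let $w$ solve \eqref{w}, and let $T(x,\tau;\lambda)$ be the transfer matrix of $\Psi_x=U\Psi$ from $x$ to $x+2\pi$. It is holomorphic in $\lambda\ne0$, real for real $\lambda$, and $\det T=1$. Its off-diagonal entries are odd in $\lambda$, because $U(-\lambda)$ is the conjugate of $U(\lambda)$ by $\operatorname{diag}(1,-1)$. As $T_x=[U,T]$ and $T_\tau=[V,T]$, the trace $\Delta(\lambda)$ does not depend on $(x,\tau)$. Since $U$ contains no derivatives of $w$, Gronwall's inequality gives
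\begin{equation}\label{gron}
\|T(x,\tau;\lambda)\|\le\exp\big(A\|X\|+B\|Y\|\big),
\end{equation}
and the right-hand side is conserved.

We also need the behaviour of $T$ for large $\lambda$ at fixed $(x,\tau)$. Substitute
\[
\Psi=D\Big(I+\frac{w_x}{4\lambda}\begin{pmatrix}0&1\\1&0\end{pmatrix}\Big)\Xi,\qquad D=\operatorname{diag}(e^{w/2},e^{-w/2}).
\]
The system becomes $\Xi_x=\big(\lambda\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)+O(\lambda^{-1})\big)\Xi$. Variation of constants then gives
\begin{equation}\label{asym}
D^{-1}TD=\begin{pmatrix}\cos2\pi\lambda&\sin2\pi\lambda\\-\sin2\pi\lambda&\cos2\pi\lambda\end{pmatrix}
+O\big(|\lambda|^{-1}e^{2\pi|\Im\lambda|}\big).
\end{equation}
No uniformity in $\tau$ is assumed in \eqref{asym}.

\begin{proposition}\label{pr:bound}
Let $w$ be a smooth periodic solution of \eqref{w} on a time interval containing $0$. Then $|w|\le C$, where $C$ depends only on $s$, $p$ and $w(\cdot,0)$.
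\end{proposition}

\begin{proof}
We first locate real zeros of $T_{12}$ uniformly in $(x,\tau)$. At $(x,\tau)=(0,0)$, let $C_0/\lambda$ bound the entries of the error in \eqref{asym} for large $\lambda>0$. Put $c=3C_0$ and $\ell_n^\pm=n/2\pm c/n$. Take $n\ge n_0$, where $n_0\geq 8c$ is a sufficiently large integer. At $\lambda=\ell_n^\pm$ we have $|\sin2\pi\lambda|\ge12C_0/n$, while the errors are at most $4C_0/n$. Hence
\[
\tfrac14\Delta^2-1=\tfrac14(T_{11}-T_{22})^2+T_{12}T_{21}<0
\]
at these points, and $T_{12}(0,0;\ell_n^\pm)$ have opposite signs. The inequality holds for all $(x,\tau)$, since $\Delta$ is invariant. It prevents $T_{12}(x,\tau;\ell_n^\pm)$ from vanishing, so by continuity the two signs never change. Therefore $T_{12}(x,\tau;\cdot)$ has zeros $\pm\lambda_n$ with
\[
\lambda_n=\lambda_n(x,\tau)\in\R,\qquad|\lambda_n-n/2|\le c/n\le\tfrac18\qquad(n\ge n_0).
\]
The constants $c$ and $n_0$ depend only on the initial data.

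Fix $(x,\tau)$ and define
\[
\Pi(\lambda)=\prod_{n\ge n_0}\frac{\lambda^2-n^2/4}{\lambda^2-\lambda_n^2},\qquad
f(\lambda)=\frac{T_{12}(x,\tau;\lambda)}{\sin2\pi\lambda}\,\Pi(\lambda).
\]
Let $R_k=k/2-1/4$. The zeros of the denominators cancel, so $f$ is holomorphic for $|\lambda|\ge R_{n_0}$. On the circle $|\lambda|=R_k$, $k\ge n_0$, the $n$th factor of $\Pi$ differs from $1$ by
\[
\frac{|\lambda_n^2-n^2/4|}{|\lambda^2-\lambda_n^2|}\le\frac{4c}{|R_k-n/2|\,(R_k+n/4)} .
\]
The sum of these bounds over $n$ is $O(k^{-1}\log(k+1))$. Thus $\Pi$ is bounded on $|\lambda|=R_{n_0}$ independently of $(x,\tau)$, and $\Pi\to1$ uniformly on the circles as $k\to\infty$. On the same circles $|\sin2\pi\lambda|$ is at least a fixed multiple of $e^{2\pi|\Im\lambda|}$. So \eqref{asym} shows that $f\to e^{w(x,\tau)}$ uniformly on them.

By Cauchy's theorem the mean of $f$ over $|\lambda|=R_k$ does not depend on $k$. Consequently
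\begin{equation}\label{mean}
e^{w(x,\tau)}=\frac1{2\pi i}\oint_{|\lambda|=R_{n_0}}\frac{T_{12}(x,\tau;\lambda)\,\Pi(\lambda)}{\sin2\pi\lambda}\,\frac{d\lambda}\lambda .
\end{equation}
By \eqref{gron}, the right-hand side is bounded independently of $(x,\tau)$. The same argument for $-T_{21}$ bounds $e^{-w}$.
\end{proof}

\begin{theorem}[Global existence]\label{th:global}
Let $s=\pm1$ and $p\in\R$. For every smooth positive periodic $v_0$, equation \eqref{A} has a unique smooth positive periodic solution on $\T\times\R$ with $v(\cdot,0)=v_0$. Moreover,
\[
\inf_{x,t}v>0,\qquad \sup_t\|v(\cdot,t)\|_{H^k(\T)}<\infty\quad\text{for every }k.
\]
\end{theorem}

\begin{proof}
The nonlinearity in \eqref{w} is a smooth function of $w$ and $w_x$. The standard energy method \cite{Kato} therefore gives a unique local smooth solution, which continues as long as its $H^3$ norm stays bounded. We bound all Sobolev norms of $w$ uniformly in time.

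By Proposition~\ref{pr:bound}, $w$ is bounded in $L^\infty$, and then $H_0$ bounds it in $H^1$. Write $q=f+\rho$, where $f=\frac12w_{xx}+\frac14w_x^2$ is real and $\rho$ is bounded in $L^2$. Conservation of $\Re\int q^2\,dx$ bounds
\[
\|f\|_{L^2}^2=\tfrac14\|w_{xx}\|_{L^2}^2+\tfrac1{16}\|w_x\|_{L^4}^4 .
\]

Suppose that $w$ is bounded in $H^{n+1}$, $n\ge1$. Then $q$ is bounded in $H^{n-1}$, and $\D^nq-\frac12\D^{n+2}w$ is bounded in $L^2$. For $n=1$ we have
\[
\Big|\int r_1\,dx\Big|\le2\|q\|_{L^2}^2\|q\|_{L^\infty}\le C(1+\|q_x\|_{L^2}).
\]
For $n\ge2$, the weight condition makes $r_n$ at most quadratic in $\D^{n-1}q$, and the lower derivatives are bounded in $L^\infty$. So $\int r_n\,dx$ is bounded. In either case, conservation of $H_{n+1}$ and \eqref{h} bound $\|\D^{n+2}w\|_{L^2}$. This completes the induction.
\end{proof}

\subsection{Action--angle variables}

Write $q^\circ$ for $q$ minus its mean, and $H_0^k$ for the real mean-zero functions in $H^k(\T)$. Let $\ell^2_r$ be the space of complex sequences with $\sum_{n\ge1}n^{2r}|\zeta_n|^2<\infty$. We use the following theorem of Kappeler and P\"oschel \cite{KP}. There is a map $\Omega:q^\circ\mapsto(\zeta_n)_{n\geq1}$ which is a real-analytic diffeomorphism $H_0^k\to\ell^2_{k+1/2}$ for every integer $k\ge0$ and is canonical for the bracket defined by $\D$. It takes the isospectral sets of Hill's operator to the tori $\{|\zeta_n|=\mathrm{const}\}$. The KdV flow rotates each $\zeta_n$ with a frequency that depends only on the mean of $q$ and the actions $|\zeta_j|^2$.

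\begin{theorem}\label{th:aa}
Let $s=1$ or $p>0$. There are an open interval $J$ and a map $w\mapsto(\nu,\zeta)$ which is a real-analytic diffeomorphism $H^{k+2}(\T,\R)\to J\times\ell^2_{k+1/2}$ for every integer $k\ge0$, and in which the flow \eqref{w} on $M$ is
\[
\nu(\tau)=\nu(0),\qquad\zeta_n(\tau)=e^{i\omega_n\tau}\zeta_n(0).
\]
The real frequencies $\omega_n$ depend only on $\nu$ and the actions. On $M_*$ the $\zeta_n$ are canonical for $4P_1$. Every smooth positive solution is almost periodic in time with values in each $H^k(\T)$.
\end{theorem}

\begin{proof}
For $p>0$ the substitution
\begin{equation}\label{refl}
v\mapsto\sqrt p/v
\end{equation}
interchanges the parameters $(s,p)=(-1,p)$ and $(1,-p)$ in \eqref{w}, and it preserves the operators \eqref{P12}. So we may take $s=\alpha=1$, and then $Q$ is real. We define a conserved quantity $\nu$ and show that $w\mapsto(\nu,q^\circ)$ is a bijection $H^{k+2}\to J\times H_0^k$ with invertible differential.

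\emph{The case $p<0$.} Write $\beta=2i\varepsilon$ with $\varepsilon>0$. Let $\nu$ be the mean of $q$, and $J=\R$. Given a real $q$, the equation $\phi_{xx}=(q+i\varepsilon)\phi$ has a Floquet solution that decays at $-\infty$, unique up to a factor. It satisfies $\Im(\phi_x\bar\phi)=\varepsilon\int_{-\infty}^x|\phi|^2>0$. Hence $z=\phi_x/\phi$ is periodic and $\Im z>0$. Define $w$ by $e^{-w}=\Im z/\varepsilon$. The imaginary part of $z_x+z^2=q+i\varepsilon$ gives $2\Re z=w_x+e^w$. Thus $2z=y_+$, $w\in H^{k+2}$ and $Q[w]=q$.

Conversely, if $Q[w]=q$, then $\exp(\frac12\int^xy_+)$ is a Floquet solution. It decays at $-\infty$ because $\Re m_+=A>0$. So $w$ is unique. The differential $Q'$ is invertible since $M_*=M$.

\emph{The case $p\ge0$.} Let $\beta=\sqrt p$ and $\nu=A-\beta B$. Put $J=\R$ if $p>0$ and $J=(0,\infty)$ if $p=0$. We factor the map through $y=y_-=w_x+e^w-\beta e^{-w}$.

First, $w\mapsto y$ is a bijection onto $\{y\in H^{k+1}:\int y\,dx\in J\}$. The difference $d$ of two preimages solves $d_x+cd=0$ with a positive function $c$, so $d=0$. For $\beta>0$, the period map of $w_x=y-e^w+\beta e^{-w}$ sends a large interval into itself and has a fixed point. For $\beta=0$, we take $e^{-w}=(\D+y)^{-1}1$, which is positive by \eqref{green}. The differential $\D+g_+$ is invertible since $m_+>0$.

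Second, $y\mapsto\big(\int y\,dx,(\frac12y_x+\frac14y^2)^\circ\big)$ is a bijection $H^{k+1}\to\R\times H^k_0$. Indeed, preimages of $(\nu,q^\circ)$ correspond, by $y=2\phi_x/\phi$, to positive Floquet solutions of $\phi_{xx}=(q^\circ+\kappa)\phi$ with multiplier $e^{\nu/2}$, for some $\kappa\in\R$. By the theory of Hill's equation \cite{East}, positive solutions exist exactly on a half-line $\kappa\ge\kappa_0$. There the Floquet solutions have no zeros, and the discriminant increases from $2$ to $\infty$. So the condition that the discriminant equal $2\cosh(\nu/2)$ determines $\kappa$, and then $y$. It also shows that the mean $\kappa+\beta/2$ of $q$ depends only on $\nu$ and the actions.

The differential of this second map is Fredholm of index zero. An element $\xi$ of its kernel has mean zero and satisfies $\xi_x+y\xi=C$ with $C$ constant. If $C\neq0$, then $\xi_x$ has the same nonzero value at all zeros of $\xi$, which is impossible for a periodic function of mean zero. If $C=0$, then $\xi$ vanishes somewhere and hence everywhere. So the differential is invertible.

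In both cases the inverse function theorem gives an analytic diffeomorphism, and we set $\zeta=\Omega(q^\circ)$. The form of the flow follows from the cited theorem, and canonicity from \eqref{push}. The curve $\zeta(\tau)$ is a uniform limit of trigonometric polynomials in each $\ell^2_r$. So it is almost periodic, and so is its image under the continuous inverse map.
\end{proof}

\section{Solutions passing through zero}\label{s:zero}

In this section $p\ne0$, and a solution is a smooth real $2\pi$-periodic function satisfying \eqref{A} on a time interval. With $N=2vv_{xx}-v_x^2+p$, equation \eqref{A} reads
\begin{equation}\label{vN}
v^2(v_{xxx}-v_\tau)=\tfrac32v_x(N+sv^4).
\end{equation}

\begin{lemma}\label{l:zero}
Either $v\equiv0$, or $v_x^2=p$ at every zero of $v$.
\end{lemma}

\begin{proof}
At a zero, \eqref{vN} gives $v_x(p-v_x^2)=0$. Suppose that $v=v_x=0$ at $(x_0,\tau_0)$. Then $N+sv^4\ne0$ nearby, so $|v_x|\le Cv^2$ there, and $v(\cdot,\tau_0)$ vanishes near $x_0$. The set of such $x_0$ is open and closed, so $v(\cdot,\tau_0)\equiv0$.

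If $v\not\equiv0$, we can choose such a $\tau_0$ as an endpoint of an open interval of times at which $v(\cdot,\tau)\not\equiv0$. Close to $\tau_0$ we have $v_x^2<|p|$, so $v$ has no zeros at these times. Then $\int|v|\,dx>0$ is conserved, although it tends to $0$. This is a contradiction.
\end{proof}

To construct solutions we use the Lax system of the KdV equation,
\begin{equation}\label{lax}
\phi_{xx}=(q+\mu)\phi,\qquad\phi_\tau=(4\mu-2q)\phi_x+q_x\phi .
\end{equation}

\begin{lemma}\label{l:darb}
Let $q$ solve KdV on an open set, and let $\phi_\pm$ solve \eqref{lax} with $\mu=\pm\beta/2\ne0$. Put $W=(\phi_+)_x\phi_--\phi_+(\phi_-)_x$. Wherever $\phi_+\phi_-W\ne0$, the function $v=\beta\phi_+\phi_-/W$ solves \eqref{A} with the parameters $(s,p)=(1,\beta^2)$.
\end{lemma}

\begin{proof}
Put $z_\pm=(\phi_\pm)_x/\phi_\pm$ and, locally, $w=\log v$. Then $z_+-z_-=\beta e^{-w}$. Subtracting the Riccati equations $(z_\pm)_x+z_\pm^2=q\pm\beta/2$ gives $z_++z_-=w_x+e^w$. Hence $2z_\pm=y_\pm$ and $q=Q[w]$, with $\alpha=1$. Subtracting the equations $(z_\pm)_\tau=\D\big((\pm2\beta-2q)z_\pm+q_x\big)$ gives
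\[
(e^{-w})_\tau=2\D(w_x+e^w-qe^{-w}).
\]
By \eqref{Q} and \eqref{flux}, the right-hand side equals $-e^{-w}K$.
\end{proof}

\begin{theorem}\label{th:zeros}
\begin{enumerate}
\item[(i)] If $p<0$, every solution $v\not\equiv0$ has no zeros and extends to all times.
\item[(ii)] Let $s=1$ and $p>0$. Every smooth periodic $v_0$ with $(v_0')^2=p$ at its zeros is the initial value of a unique solution, and this solution is global.
\item[(iii)] Let $s=-1$ and $p>0$. There is a sign-changing solution on a time interval $-\varepsilon\le\tau<0$ with $v(20\tau,\tau)=1/(\sqrt p\,\tau)+O(1)$ as $\tau\to0^-$.
\end{enumerate}
Thus, for $p\ne0$, all smooth periodic solutions are global if and only if $s=1$ or $p<0$.
\end{theorem}

\begin{proof}
Part (i) follows from Lemma~\ref{l:zero} and Theorem~\ref{th:global}.

(ii) Let $\beta=\sqrt p$. In the variable $v$, formula \eqref{Q} reads
\[
q=\frac N{4v^2}+v_x+\frac{v^2}4 .
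\]
This function is smooth across zeros with $v_x^2=p$. Indeed, $N$ vanishes there and $N_x=2vv_{xxx}$. Using $v$ in place of $x$ as a local coordinate, we see that $N/v^2$ is smooth.

For uniqueness, let $v$ be a solution with initial value $v_0$. By Lemma~\ref{l:zero}, $q$ is smooth. It solves KdV on the dense set $\{v\ne0\}$, hence everywhere, so it is determined by $v_0$. By \eqref{vN},
\[
v_\tau=v_{xxx}-6qv_x+6v_x^2 .
\]
The difference $d$ of two solutions therefore satisfies $d_\tau=d_{xxx}+cd_x$ with a smooth coefficient $c$. The $L^2$ energy estimate gives $d=0$.

For existence, let $q$ be the global smooth real KdV solution with initial value $Q[v_0]$. Put $z_\pm=(v_0'+v_0^2\pm\beta)/(2v_0)$. Near a zero $x_0$ of slope $\pm\beta$, both $z_\pm-(x-x_0)^{-1}$ and $z_\mp$ are smooth. Hence there are smooth real functions $\phi_\pm$ on $\R$ with $\phi_\pm'/\phi_\pm=z_\pm$, having simple zeros exactly at the zeros of $v_0$ of slope $\pm\beta$. By \eqref{Q} they are Floquet solutions of the first equation in \eqref{lax} with $\mu=\pm\beta/2$. The two slopes alternate, so $\phi_+$ and $\phi_-$ have the same number $n\geq0$ of zeros per period.

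Extend $\phi_\pm$ to $\R^2$ by the compatible linear system \eqref{lax}. By uniqueness for this system, the Floquet property and the multipliers persist. The number $n$ persists because the zeros are simple.

We claim that $W$ never vanishes. Fix $\tau$ and introduce Pr\"ufer variables by $\phi_\pm=r_\pm\sin\theta_\pm$, $(\phi_\pm)_x=r_\pm\cos\theta_\pm$. Each $\theta_\pm$ increases by $n\pi$ over a period. Thus $\delta=\theta_--\theta_+$ is periodic, and $W=r_+r_-\sin\delta$. If $\delta(x_0)=k\pi$, Sturm's comparison theorem gives $\delta(x)>k\pi$ for all $x>x_0$. This contradicts periodicity and proves the claim.

Consequently $v=\beta\phi_+\phi_-/W$ is smooth and periodic, and equals $v_0$ at $\tau=0$. It solves \eqref{A} on a dense set by Lemma~\ref{l:darb}, and hence everywhere.

(iii) Choose $\kappa$ with $\kappa^2=i\sqrt p/2$, and set
\begin{gather*}
f_1=\sin(x-4\tau),\qquad f_2=\sin(2x-32\tau),\\
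\chi_0=\Wr(f_1,f_2),\qquad\chi=\Wr\big(f_1,f_2,e^{\kappa x+4\kappa^3\tau}\big),
\end{gather*}
where the Wronskians are taken in $x$. All three entries of $\chi$ solve \eqref{lax} with $q=0$ and suitable $\mu$. By the Darboux--Crum theorem \cite{MSa}, on $\{\chi_0\ne0\}$ the real function $q=-2\D^2\log|\chi_0|$ solves KdV, and $\phi=\chi/\chi_0$ solves \eqref{lax} with $\mu=\kappa^2$. Define
\begin{equation}\label{blow}
v=2\Im(\chi_x/\chi).
\end{equation}
This function is periodic, and real-analytic wherever $\chi\neq0$. Apply Lemma~\ref{l:darb} with $\beta=i\sqrt p$, $\phi_+=\phi$ and $\phi_-=\bar\phi$. It shows that $\sqrt p/v$ solves \eqref{A} with the parameters $(1,-p)$ wherever $\chi_0\chi v\ne0$. By \eqref{refl}, $v$ solves \eqref{A} with the parameters $(-1,p)$ on that set.

Direct differentiation of the determinant at the origin gives
\begin{equation}\label{taylor}
\chi=-6x+(120+12i\sqrt p)\,\tau+O(x^2+\tau^2).
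\end{equation}
So $(0,0)$ is a nondegenerate zero of $\chi:\R^2\to\mathbb C$. Since $\chi(x+\pi,\tau)=-e^{\pi\kappa}\chi(x,\tau)$, the same holds at each point $(k\pi,0)$. At any other zero with $\tau=0$ we have $\chi_0=-2\sin^3x\ne0$. There $\phi_x\neq0$ and $\phi_\tau=(4\kappa^2-2q)\phi_x$, with a nonreal factor, so this zero is nondegenerate too. All zeros on the line $\tau=0$ are therefore isolated in the plane. By compactness, $\chi\ne0$ for $-\varepsilon\le\tau<0$ with some $\varepsilon>0$.

On this strip $v$ is real-analytic, and \eqref{taylor} gives
\[
v(20\tau,\tau)=2\Im\frac{-6+O(\tau)}{12i\sqrt p\,\tau+O(\tau^2)}=\frac1{\sqrt p\,\tau}+O(1).
\]
In particular $v\not\equiv0$, so $\{\chi_0v\ne0\}$ is dense and $v$ solves \eqref{A} on the whole strip. By Theorem~\ref{th:global} it has zeros at every time, and by Lemma~\ref{l:zero} it changes sign at them.
\end{proof}

\section{Conclusion}

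The formal symplectic pencil of the $A_\pm$ equation can be inverted on periodic functions only at the two values $2\mu=\pm\alpha\beta$. The resulting operators make the equation bi-Hamiltonian on $M_*$, and they are singular at the nonconstant points of its complement. Positive solutions are global and uniformly bounded for all parameters, and they are almost periodic if $s=1$ or $p>0$. For $p\ne0$, a singularity can form only in a sign-changing solution of $A_-$ with $p>0$, and we have given such a solution explicitly. Two questions are not settled here. For $s=-1$, $p\le0$ we obtain relatively compact orbits but no action--angle variables. For $p=0$ the zeros of $v$ are degenerate and Lemma~\ref{l:zero} does not apply.

\begin{thebibliography}{99}
\bibitem{A18} A.~A.~Alexeyev, A multidimensional superposition principle: classical solitons IV, \emph{J. Nonlinear Math. Phys.} \textbf{25} (2018), 1--33.
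\bibitem{A23} A.~A.~Alexeyev, On the integrability and solitons of the $A_\pm$ equation, \emph{Phys. Lett. A} \textbf{472} (2023), 128809.
\bibitem{CD} F.~Calogero and A.~Degasperis, Reduction technique for matrix nonlinear evolution equations solvable by the spectral transform, \emph{J. Math. Phys.} \textbf{22} (1981), 23--31.
\bibitem{Fok} A.~S.~Fokas, A symmetry approach to exactly solvable evolution equations, \emph{J. Math. Phys.} \textbf{21} (1980), 1318--1325.
\bibitem{Pr} Y.~A.~Prykarpatskyy, Remarks on the complete integrability of the $A_\pm$ equation, arXiv:2611.40070 (2026).
\bibitem{KW} B.~A.~Kupershmidt and G.~Wilson, Modifying Lax equations and the second Hamiltonian structure, \emph{Invent. Math.} \textbf{62} (1981), 403--436.
\bibitem{Wil} G.~Wilson, On the quasi-Hamiltonian formalism of the KdV equation, \emph{Phys. Lett. A} \textbf{132} (1988), 445--450.
\bibitem{MS} I.~Marshall and M.~Semenov-Tian-Shansky, Poisson groups and differential Galois theory of Schroedinger equation on the circle, \emph{Commun. Math. Phys.} \textbf{284} (2008), 537--552.
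\bibitem{KT} T.~Kappeler and P.~Topalov, Global fold structure of the Miura map on $L^2(\T)$, \emph{Int. Math. Res. Not.} (2004), no.~39, 2039--2068.
\bibitem{KP} T.~Kappeler and J.~P\"oschel, \emph{KdV \& KAM}, Springer (2003).
\bibitem{Tr} E.~Trubowitz, The inverse problem for periodic potentials, \emph{Commun. Pure Appl. Math.} \textbf{30} (1977), 321--337.
\bibitem{GSS} F.~Gesztesy, W.~Schweiger and B.~Simon, Commutation methods applied to the mKdV-equation, \emph{Trans. Amer. Math. Soc.} \textbf{324} (1991), 465--525.
\bibitem{Bir} B.~Birnir, An example of blow-up, for the complex KdV equation and existence beyond the blow-up, \emph{SIAM J. Appl. Math.} \textbf{47} (1987), 710--725.
\bibitem{Mag} F.~Magri, A simple model of the integrable Hamiltonian equation, \emph{J. Math. Phys.} \textbf{19} (1978), 1156--1162.
\bibitem{Kato} T.~Kato, Quasi-linear equations of evolution, with applications to partial differential equations, \emph{Lecture Notes in Math.} \textbf{448}, Springer (1975), 25--70.
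\bibitem{East} M.~S.~P.~Eastham, \emph{The Spectral Theory of Periodic Differential Equations}, Scottish Academic Press (1973).
\bibitem{MSa} V.~B.~Matveev and M.~A.~Salle, \emph{Darboux Transformations and Solitons}, Springer (1991).
\end{thebibliography}
\end{document}
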